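\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\def\N{\mathcal{N}}
\def\V{\mathcal{V}}
\def\RR{\mathcal{R}}
\def\LL{\mathcal{L}}
\def\bnu{\boldsymbol{\nu}}
\def\eps{\varepsilon}
\def\dist{{\rm dist}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{Asymptotic solitons of general ancient Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On every complete ancient Ricci flow, the logarithm of the asymptotic reduced volume, the limit of the Nash entropy, and the infimum of the $\bnu$-functional are equal. When this number is finite, the normalized reduced volume measure is asymptotic to the conjugate heat kernel. No curvature or convergence assumption is needed. If the curvature is also bounded on compact time intervals, then the reduced distance converges to a shrinker potential on the regular part of every tangent flow at infinity, singular or not. This removes Assumption B from the main theorem of Chan, Ma, and Zhang \cite{CMZ21a}. The main tool is a logarithmic Harnack inequality, which also gives the sharp bounds $\N\le\log\V\le\N+\frac n2$ at every scale.
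\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ancient solutions model the singularities of the Ricci flow, and much of their geometry can be seen by blowing them down. Each of Perelman's two monotone quantities \cite{Per02} has led to its own blow-down. The reduced volume leads to the asymptotic shrinker, which exists for $\kappa$-solutions \cite[Proposition 11.2]{Per02}, for noncollapsed Type I solutions \cite{N10}, and for locally uniformly Type I solutions \cite{CZ21}. The entropy, in the pointed form of Hein and Naber \cite{HN14}, leads to Bamler's tangent flow at infinity \cite{Bam20a,Bam20b,Bam20c}. The latter requires no uniform curvature bound, but it may be singular.

Ni asked whether the two monotone quantities have the same limit on a $\kappa$-solution, and Xu \cite{Xu12} proved that they do in the Type I case. Chan, Ma, and Zhang \cite[Theorem 1.1, Corollary 1.2]{CMZ21a} identified both the limits and the blow-downs under two hypotheses. The first is that
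\begin{equation}\label{bdd}
|{\Rm}|\ \text{ is bounded on each compact time interval.}
\end{equation}
The second, their Assumption B, is that a blow-down sequence converges smoothly to a complete flow. It fails for collapsed flows and for examples as simple as the Eguchi--Hanson metric. The same authors later removed Assumption B from their bound for the $\bnu$-functional \cite{CMZ21b}. To our knowledge it has not been removed from the statements involving the reduced distance. The obstacle is that $\LL$-geodesics may cross regions where the curvature is not controlled. In this article we remove Assumption B, and we use (\ref{bdd}) only to quote Bamler's structure theory.

We work in backward time. A complete ancient Ricci flow is thus a smooth family $(M^n,g_\tau)_{\tau\ge0}$ of complete metrics on a connected manifold, $n\ge2$, with $\partial_\tau g=2\Ric$. Such a flow has $R\ge0$ \cite[Corollary 2.5]{Che09}. Fix a base point $(p_0,0)$. Let $\ell$ be the reduced distance and let
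\[
d\nu_\tau=u\,dg_\tau=(4\pi\tau)^{-\frac n2}e^{-f}dg_\tau
\]
be the conjugate heat kernel, both based at this point. The Nash entropy, the reduced volume, and the normalized reduced volume measure are
\[
\N(\tau)=\int f\,d\nu_\tau-\frac n2,\qquad
\V(\tau)=\int(4\pi\tau)^{-\frac n2}e^{-\ell}dg_\tau,\qquad
dm_\tau=\frac{(4\pi\tau)^{-\frac n2}e^{-\ell}}{\V(\tau)}\,dg_\tau .
\]
Given $\tau_i\to\infty$, we put $g^i_s=\tau_i^{-1}g_{\tau_is}$, $\ell_i(\cdot,s)=\ell(\cdot,\tau_is)$, and $f_i(\cdot,s)=f(\cdot,\tau_is)$. A \emph{smooth blow-down limit} is a local smooth limit of the flows $g^i$, which need not be complete. Section 2 contains the precise definitions. Our main theorem is the following.

\begin{Theorem}\label{main}
Let $(M^n,g_\tau)_{\tau\ge0}$ be any complete ancient Ricci flow.
\begin{enumerate}[(1)]
\item There is a number $\mu_\infty\in[-\infty,0]$ such that, for every base point in space-time,
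\[
\lim_{\tau\to\infty}\log\V(\tau)=\lim_{\tau\to\infty}\N(\tau)=\inf_{\tau\ge0}\bnu(g_\tau)=\mu_\infty .
\]
\item If $\mu_\infty>-\infty$, then, as $\tau\to\infty$,
\[
\int|\ell-f+\mu_\infty|\,d\nu_\tau\to0\qquad\text{and}\qquad m_\tau-\nu_\tau\to0\ \text{ in total variation.}
\]
\item On a smooth blow-down limit, the $\ell_i$ are locally uniformly bounded if and only if $\mu_\infty>-\infty$ and the $f_i$ are locally uniformly bounded. In that case, along a subsequence, $f_i\to f_\infty$ locally smoothly and $\ell_i\to\ell_\infty:=f_\infty-\mu_\infty$ locally uniformly, and
\begin{equation}\label{soliton}
\Ric+\nabla^2\ell_\infty=\frac{1}{2s}g^\infty,\qquad s\big(|\nabla\ell_\infty|^2+R\big)=\ell_\infty .
\end{equation}
\item Assume (\ref{bdd}) and $\mu_\infty>-\infty$. Then the regular part $\RR$ of every tangent flow at infinity is a smooth blow-down limit satisfying the conditions in (3), and $f_\infty$ is the potential of the limiting conjugate heat flow. No reduced volume is lost, either at infinity or in the singular set:
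\[
\int_{\RR_s}(4\pi s)^{-\frac n2}e^{-\ell_\infty}dg^\infty_s=e^{\mu_\infty}\quad\text{ for all }\quad s>0 .
\]
\end{enumerate}
\end{Theorem}

Tangent flows exist along a subsequence of any sequence of scales. So, under (\ref{bdd}), Perelman's asymptotic shrinker exists as a possibly singular space as soon as the asymptotic reduced volume is positive, and it is Bamler's tangent flow. By part (3), positivity is also necessary. In the situation of Assumption B, the hypothesis (\ref{bdd}) can be dropped.

\begin{Corollary}\label{corB}
Let $(M^n,g_\tau)_{\tau\ge0}$ be a complete ancient Ricci flow. Suppose that $\ell(p_i,\tau_i)\le\frac n2$ and that $(M,g^i_s,p_i)_{s\in[1,2]}$ converges to a complete flow in the smooth Cheeger--Gromov--Hamilton sense. Then the limit is a gradient shrinker for $s\in(1,2)$, and its entropy is $\mu_\infty$.
\end{Corollary}

These results come from three estimates which hold at each finite scale. In all three, $(M^n,g_s)_{s\in[0,S)}$ is a complete Ricci flow with $R\ge0$, where $0<S\le\infty$.

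\begin{Theorem}\label{compare}
For all $\sigma,\tau\in(0,S)$ we have $-\infty<\N(\tau)\le\log\V(\tau)\le0$ and
\[
\log\V(\tau)\le\N(\sigma)+\frac{n\sigma}{2\tau}.
\]
In particular, $\N(\tau)\le\log\V(\tau)\le\N(\tau)+\frac n2$.
\end{Theorem}

The next theorem refines Perelman's bound $f\le\ell$ by a term that records the collapsing.

\begin{Theorem}\label{lower}
For all $y\in M$, $\tau\in(0,S)$, and $\theta\in(0,\frac12)$, we have
\[
u(y,\tau)\ge(4\pi\tau)^{-\frac n2}\exp\left(-\N(\theta\tau)-\frac{n\theta}{2}-\frac{\ell(y,\tau)}{\sqrt{1-2\theta}}\right).
\]
\end{Theorem}

\begin{Theorem}\label{centers}
For all $y\in M$ and $\tau\in(0,S)$, we have
\[
\int\dist_\tau(y,\cdot)\,d\nu_\tau\le2\sqrt{\tau\,\ell(y,\tau)}+\sqrt{2n\tau}.
\]
\end{Theorem}

\textbf{Remarks:}
\begin{enumerate}
\item Both bounds in $\N\le\log\V\le\N+\frac n2$ are sharp. The first is an equality on $\mathbb R^n$. On a flat torus, $\ell\to0$ and $u\to1/\Vol(M)$ uniformly as $\tau\to\infty$, so $\log\V-\N\to\frac n2$.
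\item Call $y$ an $\ell$-center if $\ell(y,\tau)\le\frac n2$, and call $z$ an $H_n$-center if $\int\dist^2_\tau(z,\cdot)\,d\nu_\tau\le H_n\tau$, where $H_n=\frac{(n-1)\pi^2}{2}+4$. Theorem \ref{centers} gives $\dist_\tau(y,z)\le(2\sqrt{2n}+\sqrt{H_n})\sqrt\tau$. The corresponding estimate in \cite[Proposition 5.6]{CMZ21a} depends on an entropy bound, and the remarks after \cite[Theorem 1.8]{CMZ21a} note that none was known without such a bound.
\item We do not prove that smooth blow-down limits exist when (\ref{bdd}) fails. We also make no claim about the pointwise limit of $\ell_i$ at singular points, or about uniqueness of the tangent flow.
\end{enumerate}

The proofs do not use $\LL$-geodesics. We move the base point of a conjugate heat kernel along an arbitrary curve, and simultaneously move the time at which the kernel is evaluated. This gives the logarithmic Harnack inequality in Proposition \ref{logharnack}. Its model is the static inequality of Bobkov, Gentil, and Ledoux \cite{BGL01} and of F.-Y. Wang \cite{Wan10}. The new point is the motion of the evaluation time. It is chosen so that the scalar curvature enters with a favorable sign and the cost of the curve is exactly its $\LL$-length.

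Several ingredients are due to others. Entropy and $\LL$-length were connected through optimal transport by Topping \cite{Top09} and Lott \cite{Lot09}. Bochner formulas and gradient estimates of the kind in Proposition \ref{grad} appear in the work of Flaim and Hupp \cite{FH25}. For complete flows of unbounded curvature, Huang and Peng \cite{HP26a,HP26b} proved the monotonicity of Perelman's energy and entropy. Their work contains versions of Lemma \ref{mp}, of the bound (\ref{lap}), and of the inequality (\ref{entgrowth}); we include short proofs for completeness. Under (\ref{bdd}), the limit of $\N$ is known to be independent of the base point \cite{MZ21}, and to equal $\inf\bnu$ when finite \cite{CMZ21b}. In that setting the inequality $\N\le\log\V$ is also a quick consequence of \cite[(7.15)]{Per02}. For the reduced volume close to $1$, see the $\eps$-regularity theorem of Cheng and Zhang \cite{CZ25}.

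The article is arranged as follows. Section 2 collects definitions and basic facts. In section 3 we prove the gradient estimates and Theorem \ref{centers}. Section 4 contains the logarithmic Harnack inequality, from which Theorems \ref{compare} and \ref{lower} are deduced in section 5. Theorem \ref{main}(1) is proved in section 6. The rest of Theorem \ref{main} and Corollary \ref{corB} are proved in section 7.

\section{Preliminaries}

Until the end of section 5, $(M^n,g_s)_{s\in[0,S)}$ is a complete Ricci flow with $R\ge0$. Each argument takes place on a compact time interval. We write $\Box=-\partial_s-\Delta$ and $\Box^*=\partial_s-\Delta+R$, and we recall that $\partial_s\,dg_s=R\,dg_s$.

\subsection{Conjugate heat kernel}

For $s<T$, let $K(z,s\,|\,y,T)$ be the minimal heat kernel, that is, the increasing limit of the Dirichlet heat kernels of an exhaustion of $M$ \cite[Theorem 24.40]{RFV3}. It solves $\Box K=0$ in $(z,s)$ and $\Box^*K=0$ in $(y,T)$. Put $d\nu_{z,s|T}=K(z,s\,|\,\cdot,T)\,dg_T$, so that $\nu_\tau=\nu_{p_0,0|\tau}$. We use the following facts.
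\begin{enumerate}[(K1)]
\item $\nu_{z,s|T}$ is a probability measure \cite[Theorem 1]{KP11}.
\item If $F$ is smooth and bounded below on $M\times[s,T]$ and $\Box F\ge0$, then $F(z,s)\ge\int F(\cdot,T)\,d\nu_{z,s|T}$.
\item $K(z,s\,|\,\cdot,\cdot)$ is bounded on $M\times[T_1,T_2]$ whenever $s<T_1\le T_2<S$.
\item If $\Phi\in C_c^\infty(M)$, then $\partial_T\int\Phi\,d\nu_{z,s|T}=\int\Delta\Phi\,d\nu_{z,s|T}$.
\end{enumerate}
For (K2), add a constant to make $F$ nonnegative, compare with the Dirichlet solutions, and use (K1). For (K3), fix a precompact neighborhood $U$ of $z$. Since $R\ge0$, the maximum principle bounds the Dirichlet kernels outside $U$ by the supremum of $K$ on $\partial U\times(s,T_2]$, which is finite by local regularity.

Fix a smooth function $q$ which equals $\dist_0^2(p_0,\cdot)$ on a small ball $B$ about $p_0$, is positive away from $p_0$, and is constant outside a compact set. By (K1) and (K4), as $s\to0$,
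\begin{equation}\label{short}
\int q\,d\nu_s=2ns+o(s),\qquad\nu_s(M\setminus B)=O(s).
\end{equation}

\subsection{Cut-off functions}

By \cite[Lemma 8.3(a)]{Per02}, $\Box\,\dist_s(p_0,\cdot)$ is bounded below in the barrier sense outside a fixed small ball. This uses curvature bounds only near $p_0$. The function $\dist_s(p_0,\cdot)$ is also locally Lipschitz and proper on space-time, over any compact time interval; see \cite[Lemma 6.4]{CMZ21a}. Compose it with a slowly decreasing function, as in \cite[Appendix A]{CMZ21a}. For each $\eps\in(0,1)$ this gives a compactly supported Lipschitz function $\chi=\chi_\eps$ with
\[
0\le\chi\le1,\qquad|\nabla\chi|\le\eps,\qquad\Box\chi\le\eps .
\]
The last inequality holds in the barrier sense, and hence weakly. On any given compact set, $\chi=1$ once $\eps$ is small.

For almost every $s$, the weak inequality says that $-\int\zeta\,\partial_s\chi\,dg_s\le\eps\int(\zeta+|\nabla\zeta|)\,dg_s$ for all compactly supported Lipschitz $\zeta\ge0$. Let $\phi\le0$ be bounded and locally Lipschitz, and let $k$ be smooth and positive. Taking $\zeta=|\phi|\chi k$, we obtain
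\begin{equation}\label{cut}
\int\phi\,\partial_s(\chi^2)\,k\,dg_s\le C\eps\int\big(1+\chi|\nabla\phi|+|\nabla\log k|\big)k\,dg_s,
\end{equation}
where $C$ depends only on $\sup|\phi|$.

\begin{Lemma}\label{mp}
Let $A,c>0$ and let $F$ be smooth on $M\times[0,T]$. If $F(\cdot,T)\le A$, and $\Box F\le-cF^2$ wherever $F\ge A$, then $F\le A$.
\end{Lemma}

\begin{proof}
Otherwise $\max\chi^2F>A$ for all small $\eps$. At a maximum point we have $s<T$ and $F>A$. Replacing $\chi$ by a barrier, we may assume that it is smooth there. Then $\chi\nabla F=-2F\nabla\chi$, and
\[
0\le\Box(\chi^2F)=\chi^2\Box F+\big(2\chi\Box\chi+6|\nabla\chi|^2\big)F\le-c\chi^2F^2+8\eps F .
\]
Hence $A<8\eps/c$, which is false for small $\eps$.
\end{proof}

\subsection{Entropy functionals}

By (K3), the Shannon entropy $H(\sigma)=-\int\log u\,d\nu_\sigma$ is well defined in $(-\infty,\infty]$, and
\begin{equation}\label{HN}
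H(\sigma)=\N(\sigma)+\frac n2+\frac n2\log(4\pi\sigma).
\end{equation}
Gibbs' inequality states that $H(\sigma)\le-\int\log k\,d\nu_\sigma$ for every bounded probability density $k$. Perelman's functional $\bnu(g)$ is the infimum of
\[
\mathcal W(g,\eta,\tau)=\int\Big(\tau\big(4|\nabla\eta|^2+R\eta^2\big)-\eta^2\log\eta^2\Big)dg-\frac n2\log(4\pi\tau)-n
\]
over $\tau>0$ and $\eta\in C_c^\infty(M)$ with $\int\eta^2dg=1$.

\subsection{Reduced distance}

For a piecewise smooth curve $\gamma:[0,\tau]\to M$, put $\LL(\gamma)=\int_0^\tau\sqrt s\,(|\dot\gamma|^2+R)\,ds$. Let $L(y,\tau)$ be the infimum of $\LL$ over curves from $p_0$ to $y$, and let $\ell=L/(2\sqrt\tau)\ge0$. We do not assume that minimizers exist.

\begin{Lemma}\label{HJ}
The function $L$ is a locally Lipschitz viscosity solution of
\begin{equation}\label{HJeq}
\partial_sL+\frac{|\nabla L|^2}{4\sqrt s}=\sqrt s\,R\quad\text{ on }\quad M\times(0,S).
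\end{equation}
Its Lipschitz constant near a point depends only on bounds for $L$, $s$, $s^{-1}$, and the geometry in a neighborhood of that point.
\end{Lemma}

\begin{proof}
Let $\gamma$ end at $(y,s)$ and satisfy $\LL(\gamma)\le L(y,s)+1$. Since $R\ge0$, the Cauchy--Schwarz inequality shows that $\gamma|_{[s-h,s]}$ stays in any prescribed small coordinate ball about $y$. Here $h>0$ depends only on the ball and the stated bounds. We can move the endpoint to a nearby $(y',s')$ by adding an affine function of time to this last piece and reparametrizing it affinely. This changes $\LL$ by at most $C(|y-y'|+|s-s'|)$, which proves the Lipschitz bound.

If a smooth function $\phi$ touches $L$ from above at $(y,s)$, concatenation with short curves of final velocity $\nabla\phi/(2\sqrt s)$ gives the subsolution inequality. Now suppose that $\phi$ touches $L$ from below, and that $\partial_s\phi+|\nabla\phi|^2/(4\sqrt s)\le\sqrt s\,R-c$ near $(y,s)$ for some $c>0$. For small $h$, the derivative of $\phi$ along the last piece of each curve $\gamma$ as above is at most $\sqrt s\,(|\dot\gamma|^2+R)-c$. Hence $L(y,s)\le\LL(\gamma)-ch$ for all these curves, a contradiction.
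\end{proof}

\subsection{Blow-down limits}

Suppose the flow is ancient and $\tau_i\to\infty$. A \emph{smooth blow-down limit} is a nonempty Ricci flow space-time $(\RR,g^\infty)$, without boundary and with positive backward time $s$, which has the following property. There are open sets $U_i$ exhausting $\RR$ and time-preserving embeddings $\psi_i:U_i\to M\times(0,\infty)$ such that the pull-backs of $g^i$ and $\partial_s$ converge locally smoothly to $g^\infty$ and to the time vector field of $\RR$. We regard $\ell_i$ and $f_i$ as functions on $U_i$. Near any point, the $\psi_i$ can be made independent of time by composing them with diffeomorphisms that converge smoothly to the identity.

We quote the following from \cite[Corollary 7.5, Theorem 9.31]{Bam20b} and \cite[Theorems 2.4, 2.5]{Bam20c}. The noncompact case is justified in \cite[Appendix A]{Bam21}.

\begin{Theorem}[Bamler]\label{bamler}
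Assume (\ref{bdd}) and $\inf\N>-\infty$. A subsequence of the flows $g^i$, equipped with the measures $\nu_{\tau_is}$, $\mathbb F$-converges to a tangent flow at infinity. The regular part $\RR$ of any such limit is a smooth blow-down limit on which $f_i$ converges locally smoothly to a function $f_\infty$. For every $s>0$, the limiting conjugate heat flow gives full measure to $\RR_s$ and equals $(4\pi s)^{-\frac n2}e^{-f_\infty}dg^\infty_s$ there.
\end{Theorem}

\section{Gradient estimates on complete Ricci flows}

\begin{Proposition}\label{grad}
Let $\Phi\in C_c^\infty(M)$ and $\Psi(z,s)=\int\Phi\,d\nu_{z,s|T}$. For all $a,b\in\mathbb R$ and $s<T$,
\begin{equation}\label{B}
\int\big(b^2R+2b\Delta\Phi-|\nabla\Phi|^2\big)d\nu_{z,s|T}\le\big(a^2R+2a\Delta\Psi-|\nabla\Psi|^2\big)(z,s)+\frac{n(b-a)^2}{2(T-s)} .
\end{equation}
\end{Proposition}

\begin{proof}
The function $\Psi$ is a bounded solution of $\Box\Psi=0$, and it is smooth up to time $T$. We have
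\[
\Box R=2|{\Ric}|^2,\qquad\Box\Delta\Psi=2\langle\Ric,\nabla^2\Psi\rangle,\qquad\Box|\nabla\Psi|^2=-2|\nabla^2\Psi|^2 .
\]
We first obtain two rough bounds. Let $A>\sup|\Phi|$ and $F=(8A^2+\Psi^2)|\nabla\Psi|^2$. Then
\[
\Box F\le-2|\nabla\Psi|^4-16A^2|\nabla^2\Psi|^2+8A|\nabla^2\Psi||\nabla\Psi|^2\le-|\nabla\Psi|^4\le-\frac{F^2}{81A^4}.
\]
By Lemma \ref{mp}, $|\nabla\Psi|$ is bounded. Fix $\Lambda>\sup|\nabla\Psi|^2+\sup|\Delta\Phi|$. For $\kappa\in(0,1]$, consider instead
\[
F=\pm\Delta\Psi+\kappa^{-1}|\nabla\Psi|^2-\kappa R .
\]
It satisfies $\Box F\le-\kappa^{-1}|\nabla^2\Psi|^2$ and $F(\cdot,T)\le\Lambda/\kappa$. Wherever $F\ge2\Lambda/\kappa$, we have $|\Delta\Psi|\ge F/2$. So $F\le2\Lambda/\kappa$ by Lemma \ref{mp}. Choosing $\kappa=(1+R)^{-1/2}$ at each point, we get
\begin{equation}\label{lap}
|\Delta\Psi|\le(1+2\Lambda)\sqrt{1+R}.
\end{equation}

Now let $\beta$ be the affine function of time with $\beta(s)=a$ and $\beta(T)=b$, and put $Q=\beta^2R+2\beta\Delta\Psi-|\nabla\Psi|^2$. By (\ref{lap}), $Q$ is bounded below. Moreover,
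\[
\Box Q=2|\beta\Ric+\nabla^2\Psi|^2-2\dot\beta\,(\beta R+\Delta\Psi)\ge-\frac n2\dot\beta^2 .
\]
Applying (K2) to $Q(\cdot,s')+\frac n2\dot\beta^2(T-s')$, $s'\in[s,T]$, gives (\ref{B}).
\end{proof}

\begin{Lemma}\label{dual}
Let $k$ be a bounded, smooth, positive probability density on $(M,g_T)$. If $\int(R+2\Delta\Phi-|\nabla\Phi|^2)k\,dg_T\le h$ for all $\Phi\in C_c^\infty(M)$, then $\int(|\nabla\log k|^2+R)k\,dg_T\le h$.
\end{Lemma}

\begin{proof}
After an integration by parts, the hypothesis extends to compactly supported Lipschitz functions. Take $\Phi=\chi^2\phi$ with $\phi=-\log(1+k/\delta)$ and $\delta>0$. Then $\nabla k=-(k+\delta)\nabla\phi$, and $(k+\delta)\phi^2\le C_\delta k$ because $k$ is bounded. Therefore
\begin{align*}
-2\langle\nabla\Phi,\nabla k\rangle-k|\nabla\Phi|^2&\ge(k+\delta)\big(2\langle\nabla\Phi,\nabla\phi\rangle-|\nabla\Phi|^2\big)\\
&\ge(k+\delta)\big(\chi^2|\nabla\phi|^2-4\phi^2|\nabla\chi|^2\big)\ge\frac{\chi^2|\nabla k|^2}{k+\delta}-4C_\delta\eps^2k .
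\end{align*}
Integrate, let $\eps\to0$, and then let $\delta\to0$.
\end{proof}

Taking $a=0$ and $b=1$ in (\ref{B}), and using (K3) and Lemma \ref{dual}, we obtain
\begin{equation}\label{fisher}
\int\big(|\nabla\log K(z,s\,|\,\cdot,T)|^2+R\big)d\nu_{z,s|T}\le\frac{n}{2(T-s)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{centers}]
Let $\Phi\in C_c^\infty(M)$ satisfy $|\nabla\Phi|_{g_\tau}\le1$. By (\ref{B}) with $T=\tau$ and $b=0$,
\[
a^2\Big(R+\frac{n}{2(\tau-s)}\Big)+2a\Delta\Psi+1-|\nabla\Psi|^2\ge0\quad\text{ for all }\quad a\in\mathbb R .
\]
Hence $|\nabla\Psi|\le1$ and $(\Delta\Psi)^2\le(1-|\nabla\Psi|^2)\big(R+\frac n{2(\tau-s)}\big)$. Along a curve $\gamma$ from $p_0$ to $y$, it follows that
\[
\Big|\frac{d}{ds}\Psi(\gamma(s),s)\Big|=\big|\langle\nabla\Psi,\dot\gamma\rangle-\Delta\Psi\big|\le\Big(|\dot\gamma|^2+R+\frac{n}{2(\tau-s)}\Big)^{\frac12}.
\]
Integrating and using the Cauchy--Schwarz inequality, we get
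\[
\Phi(y)-\int\Phi\,d\nu_\tau\le\big(2\sqrt\tau\,\LL(\gamma)\big)^{\frac12}+\sqrt{2n\tau}.
\]
Take the infimum over $\gamma$. Then let $\Phi$ approximate $(A-\dist_\tau(y,\cdot))_+$, and let $A\to\infty$.
\end{proof}

\section{A logarithmic Harnack inequality}

Let $r\mapsto(z(r),s(r))$, $r\in[0,r_1]$, be a piecewise smooth curve in $M\times[0,S)$. Let $T:[0,r_1]\to(0,S)$ be a smooth function with finitely many critical points, such that $T>s$ on $[0,r_1)$. Primes denote derivatives in $r$. We put
\[
a=\frac{s'}{2},\qquad b=\frac{T'+1}{2},\qquad\rho_r=\nu_{z(r),s(r)|T(r)},
\]
with $\rho_{r_1}=\delta_{z(r_1)}$ if $T(r_1)=s(r_1)$. By (K1) and (K4), $\rho_r$ is weakly continuous on $[0,r_1]$.

\begin{Proposition}\label{logharnack}
Let $v\ge0$ be a bounded smooth solution of
\begin{equation}\label{veq}
\partial_rv=\Delta_{g_{T(r)}}v-b^2R_{g_{T(r)}}v\quad\text{ on }\quad M\times[0,r_1].
\end{equation}
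Then, for every $\delta>0$,
\[
-\int\log\big(v(\cdot,r_1)+\delta\big)d\rho_{r_1}\le-\int\log\big(v(\cdot,0)+\delta\big)d\rho_0+\int_0^{r_1}E(r)\,dr,
\]
where
\[
E=\frac14|z'|^2_{g_s}+a^2R(z,s)+\frac{n(b-a)^2}{2(T-s)} .
\]
\end{Proposition}

\begin{proof}
Write $d\rho_r=k\,dg_{T(r)}$. Let $\Theta\in C_c^\infty(M)$, and let $\Psi=\int\Theta\,d\nu_{\cdot,\cdot|T(r)}$. By the heat equation and (K4),
\[
\frac{d}{dr}\int\Theta\,d\rho_r=\langle\nabla\Psi,z'\rangle-2a\Delta\Psi+(2b-1)\int\Delta\Theta\,d\rho_r .
\]
By (\ref{B}) and the inequality $\langle\nabla\Psi,z'\rangle-|\nabla\Psi|^2\le\frac14|z'|^2$, the right-hand side is at most
\[
E+\int\big(-\Delta\Theta+|\nabla\Theta|^2-b^2R\big)d\rho_r .
\]
Integrate by parts and approximate. For every compactly supported Lipschitz function $\Theta$ of both variables, and almost every $r$, we obtain
\begin{equation}\label{FP}
\frac{d}{dr}\int\Theta\,d\rho_r\le E+\int\big(\partial_r\Theta+\langle\nabla\Theta,\nabla\log k\rangle+|\nabla\Theta|^2-b^2R\big)d\rho_r .
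\end{equation}

Fix a compact interval $I\subset(0,r_1)$ on which the curve is smooth and $T'\ne0$, and fix $\lambda\in(0,1)$. Let
\[
\phi=-\lambda\log(v+\delta)+c_0 .
\]
This function is bounded, so the constant $c_0$ can be chosen to make $T'\phi\le0$ on $M\times I$. By (\ref{veq}) and $R\ge0$,
\begin{equation}\label{phieq}
\partial_r\phi\le\Delta\phi-\lambda^{-1}|\nabla\phi|^2+b^2R .
\end{equation}
We apply (\ref{FP}) to $\Theta=\chi^2\phi$, with $\chi$ evaluated at time $T(r)$. Then $\partial_r\Theta=\chi^2\partial_r\phi+T'\phi\,\partial_s(\chi^2)$. We estimate the first term by (\ref{phieq}) and the second by (\ref{cut}). Since
\[
\int\chi^2\big(\Delta\phi+\langle\nabla\phi,\nabla\log k\rangle\big)d\rho_r=-2\int\chi\langle\nabla\chi,\nabla\phi\rangle\,d\rho_r,
\]
and since $(\chi^2-1)b^2R\le0$, we find
\[
\frac{d}{dr}\int\chi^2\phi\,d\rho_r\le E-(\lambda^{-1}-1)\int\chi^2|\nabla\phi|^2d\rho_r+C\eps\int\big(1+\chi|\nabla\phi|+|\nabla\log k|\big)d\rho_r .
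\]
The negative term absorbs the term $C\eps\chi|\nabla\phi|$ up to an error $O(\eps^2)$. By (\ref{fisher}), $\int|\nabla\log k|\,d\rho_r$ is bounded on $I$. So the right-hand side is at most $E+C'\eps$, with $C'$ independent of $\eps$.

Integrate over $I$, let $\eps\to0$, and then let $\lambda\to1$. The constant $c_0$ cancels by (K1). This proves the asserted inequality between the endpoints of $I$. The function $r\mapsto\int\log(v+\delta)\,d\rho_r$ is continuous on $[0,r_1]$, and only finitely many values of $r$ were excluded. The proposition follows by adding these inequalities.
\end{proof}

\section{Comparison of the reduced volume and the Nash entropy}

By parabolic scaling we assume $\tau=1$ throughout this section. We shall use the elementary identity
\begin{equation}\label{J}
J(\theta):=(1-\theta)^2\int_0^1\frac{1-x}{\theta+(1-\theta)x}\,dx=\theta-1-\log\theta\quad\text{ for all }\quad\theta>0 .
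\end{equation}
Together with (\ref{HN}), it gives
\begin{equation}\label{HJN}
H(\theta)+\frac n2J(\theta)=\N(\theta)+\frac{n\theta}{2}+\frac n2\log4\pi .
\end{equation}
Let $\gamma:[0,1]\to M$ be a curve from $p_0$ to $y$. If $s(r)$ increases from $0$ to $1$ and $z=\gamma\circ s$, then
\begin{equation}\label{cost}
\int_0^{r_1}\Big(\frac14|z'|^2+a^2R\Big)dr=\frac12\int_0^1a\,\big(|\dot\gamma|^2+R\big)ds .
\end{equation}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $\omega=1-2\theta$ and $r_1=1-\theta$. We choose
\[
T(r)=\theta+r,\qquad s(r)=\begin{cases}r^2/\omega&\text{if }0\le r\le\omega,\\2r-\omega&\text{if }\omega\le r\le r_1.\end{cases}
\]
Then $T>s$ on $[0,r_1)$, and $T(r_1)=s(r_1)=1$. Since $b=1$, the function $v(\cdot,r)=u(\cdot,\theta+r)$ solves (\ref{veq}), and it is bounded by (K3).

We have $a=\min\{\sqrt{s/\omega},1\}$. So the quantity (\ref{cost}) is at most $\LL(\gamma)/(2\sqrt\omega)$. Also $b-a=0$ for $r\ge\omega$, and the substitution $r=\omega x$ gives
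\[
\int_0^{r_1}\frac{(b-a)^2}{T-s}\,dr=\omega\int_0^1\frac{(1-x)^2}{\theta+\omega x(1-x)}\,dx\le J(\theta).
\]
Here we used $\omega\le(1-\theta)^2$ and $\theta+\omega x(1-x)\ge(1-x)\big(\theta+(1-\theta)x\big)$. Proposition \ref{logharnack}, after taking the infimum over $\gamma$, yields
\begin{equation}\label{withdelta}
-\log\big(u(y,1)+\delta\big)\le\frac{\ell(y,1)}{\sqrt{1-2\theta}}-\int\log(u+\delta)\,d\nu_\theta+\frac n2J(\theta).
\end{equation}
The middle term is at most $H(\theta)$. Let $\delta\to0$ and use (\ref{HJN}).
\end{proof}

The next two lemmas are familiar when the curvature is bounded.

\begin{Lemma}\label{fl}
We have $f\le\ell$. In particular, $\V\le1$.
\end{Lemma}

\begin{proof}
Fix $\delta$ and let $\theta\to0$ in (\ref{withdelta}). Put $G=(4\pi\theta)^{-\frac n2}e^{-q/(4\theta)}$, so that $\int_BG\,dg_\theta\to1$. On $B$ we use $-u\log u\le-u\log G+G-u$, and outside $B$ we use $-\log(u+\delta)\le|\log\delta|$. By (\ref{short}),
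\[
-\int\log(u+\delta)\,d\nu_\theta\le\frac n2\log(4\pi\theta)+\frac n2+o(1).
\]
Hence $-\log(u(y,1)+\delta)\le\ell(y,1)+\frac n2\log4\pi$. Now let $\delta\to0$.
\end{proof}

\begin{Lemma}\label{mean}
We have $\int\ell\,d\nu_\tau\le\frac n2$.
\end{Lemma}

\begin{proof}
Fix $A>0$ and let $\phi=\min\{L,A\}-A\le0$. By Lemma \ref{HJ} and $R\ge0$, we have $\partial_s\phi\le\sqrt s\,R-|\nabla\phi|^2/(4\sqrt s)$ almost everywhere. By (K4) and (\ref{cut}),
\begin{align*}
\frac{d}{ds}\int\chi^2\phi\,d\nu_s&=\int\big(\partial_s(\chi^2\phi)+\langle\nabla(\chi^2\phi),\nabla f\rangle\big)d\nu_s\\
&\le\int\Big(\sqrt s\,R-\frac{\chi^2|\nabla\phi|^2}{4\sqrt s}+\chi|\nabla\phi|\big(|\nabla f|+C\eps\big)+C\eps\big(1+|\nabla f|\big)\Big)d\nu_s\\
&\le\int\Big(\sqrt s\,R+\sqrt s\big(|\nabla f|+C\eps\big)^2+C\eps\big(1+|\nabla f|\big)\Big)d\nu_s .
\end{align*}
Integrate over $[s_0,1]$, let $\eps\to0$, and use (\ref{fisher}). We obtain
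\[
\int\min\{L,A\}\,d\nu_1\le\int\min\{L,A\}\,d\nu_{s_0}+n .
\]
Using $g_0$-geodesics as test curves in $B$, we see that $\min\{L,A\}\le C(q/\sqrt s+s^{3/2})$ on $M$ for small $s$. By (\ref{short}), the integral on the right tends to zero as $s_0\to0$. Letting $A\to\infty$ gives $2\int\ell\,d\nu_1\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
By (K3) and the two lemmas, $f$ and $\ell$ are $\nu_\tau$-integrable and $\V\le1$. The relative entropy of $\nu_\tau$ with respect to $m_\tau$ is nonnegative, and
\begin{equation}\label{relent}
\int\log\frac{d\nu_\tau}{dm_\tau}\,d\nu_\tau=\log\V(\tau)+\int(\ell-f)\,d\nu_\tau\le\log\V(\tau)-\N(\tau).
\end{equation}
This proves $\N\le\log\V$.

For the upper bound, let $\theta=\sigma\in(0,S)$ and $r_1=1$, and choose
\[
s(r)=r^2,\qquad T(r)=r+\theta(1-r)^2 .
\]
Then $T(0)=\theta$, $T(1)=s(1)=1$, and $T\le\max\{1,\theta\}<S$ by convexity. Moreover,
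\[
a=\sqrt s,\qquad b-a=(1-\theta)(1-r),\qquad T-s=(1-r)\big(\theta+(1-\theta)r\big).
\]
By (\ref{J}) and (\ref{cost}), $\int_0^1E\,dr=\frac12\LL(\gamma)+\frac n2J(\theta)$.

Let $v$ be the minimal nonnegative solution of (\ref{veq}) with $v(\cdot,0)=u(\cdot,\theta)$. It is the increasing limit of Dirichlet solutions $v_j$ on an exhaustion of $M$, with compactly supported initial data. It depends on neither $\gamma$ nor $y$. Since $R\ge0$, we have $v\le\sup u(\cdot,\theta)$. Since $T'=2b-1$, we also have
\[
\frac{d}{dr}\int v_j\,dg_{T(r)}\le\int(T'-b^2)Rv_j\,dg_{T(r)}=-(1-b)^2\int Rv_j\,dg_{T(r)}\le0 .
\]
Therefore $\int v(\cdot,1)\,dg_1\le1$. Apply Proposition \ref{logharnack}, take the infimum over $\gamma$, and let $\delta\to0$. By (\ref{HJN}),
\[
(4\pi)^{-\frac n2}e^{-\ell(y,1)}\le\exp\Big(\N(\theta)+\frac{n\theta}{2}\Big)\,v(y,1)\quad\text{ for all }\quad y\in M .
\]
Integration in $y$ completes the proof.
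\end{proof}

\section{Independence of the base point and the $\bnu$-functional}

From now on the flow is ancient. In this section we prove Theorem \ref{main}(1). By Theorem \ref{compare},
\[
\limsup_{\tau\to\infty}\N(\tau)\le\limsup_{\tau\to\infty}\log\V(\tau)\le\inf_{\sigma>0}\N(\sigma)\le\liminf_{\tau\to\infty}\N(\tau)\le\liminf_{\tau\to\infty}\log\V(\tau).
\]
So $\N$ and $\log\V$ both converge to $\inf\N\in[-\infty,0]$. The same holds at any base point $(z,s)$, and we call the limit $\mu_\infty(z,s)$.

\begin{Lemma}\label{base}
The number $\mu_\infty(z,s)$ does not depend on $(z,s)$.
\end{Lemma}

\begin{proof}
Join $(z_0,s_0)$ to $(z_1,s_1)$ by a fixed smooth curve in space-time, and reparametrize it linearly over $[0,\Lambda]$, where $\Lambda$ is large. Take $T(r)=\Lambda^2+r$ and $v(\cdot,r)=K(z_0,s_0\,|\,\cdot,T(r))$. Then $b=1$ and $E=O(\Lambda^{-2})$. Let $H_j(T)$ be the Shannon entropy of $\nu_{z_j,s_j|T}$. Gibbs' inequality and Proposition \ref{logharnack}, with $\delta\to0$, give
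\[
H_1(\Lambda^2+\Lambda)\le-\int\log v(\cdot,\Lambda)\,d\rho_\Lambda\le H_0(\Lambda^2)+O(\Lambda^{-1}).
\]
Subtract $\frac n2+\frac n2\log(4\pi\Lambda^2)$ and let $\Lambda\to\infty$. We obtain $\mu_\infty(z_1,s_1)\le\mu_\infty(z_0,s_0)$. The two points can be interchanged.
\end{proof}

\begin{Lemma}\label{nu}
We have $\inf_{\tau\ge0}\bnu(g_\tau)=\mu_\infty$.
\end{Lemma}

\begin{proof}
Use normalized smooth approximations of $\chi\sqrt{u(\cdot,\tau)}$ as test functions, and let $\eps\to0$. By (\ref{fisher}),
\[
\bnu(g_\tau)\le\int\big(\tau(|\nabla f|^2+R)+f-n\big)d\nu_\tau\le\N(\tau).
\]
Hence $\inf\bnu\le\mu_\infty$. For the converse, by Lemma \ref{base} and a shift of time, it suffices to show that $\mathcal W(g_0,\eta,\tau)\ge\mu_\infty$ for all admissible $\eta$ and $\tau$. Put
\[
F_0=\int\big(4|\nabla\eta|^2+R\eta^2\big)dg_0,\qquad k(\cdot,T)=\int K(z,0\,|\,\cdot,T)\,\eta^2(z)\,dg_0(z).
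\]
Then $k$ solves $\Box^*k=0$ with initial value $\eta^2$. It is a positive probability density for $T>0$, and it is bounded by $\sup\eta^2$.

Apply (\ref{B}) to $b\Phi$ with $s=0$, $a=\tau$, and $b=\tau+T$, and integrate against $\eta^2dg_0$. Every smooth function $\Psi$ satisfies $\int(2\tau\Delta\Psi-|\nabla\Psi|^2)\eta^2dg_0\le4\tau^2\int|\nabla\eta|^2dg_0$. Lemma \ref{dual} therefore gives
\[
\int\big(|\nabla\log k|^2+R\big)k\,dg_T\le h(T):=\frac{\tau^2F_0+nT/2}{(\tau+T)^2}.
\]
Let $\phi=-\log(1+k/\delta)$. Then $\partial_s\phi\le\Delta\phi-|\nabla\phi|^2+R$ and $|\nabla\phi|\le|\nabla\log k|$. By (\ref{cut}),
\begin{align*}
\frac{d}{ds}\int\chi^2\phi\,k\,dg_s&\le\int\Big(\chi^2\big(R-2\langle\nabla\phi,\nabla\log k\rangle-|\nabla\phi|^2\big)+C\eps\big(1+|\nabla\log k|\big)\Big)k\,dg_s\\
&\le h(s)+C'\eps .
\end{align*}
Integrating, and letting first $\eps\to0$ and then $\delta\to0$, we get
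\begin{equation}\label{entgrowth}
-\int k\log k\,dg_T\le-\int\eta^2\log\eta^2\,dg_0+\frac n2\log\Big(1+\frac T\tau\Big)+\Big(\tau F_0-\frac n2\Big)\frac{T}{\tau+T}.
\end{equation}
On the other hand, Gibbs' inequality and Lemma \ref{base} show that, for every $z$,
\[
-\int\log k\,d\nu_{z,0|T}\ge\mu_\infty+\frac n2+\frac n2\log(4\pi T).
\]
Averaging against $\eta^2dg_0$ gives the same lower bound for the left-hand side of (\ref{entgrowth}). Letting $T\to\infty$, we conclude that $\mu_\infty\le\mathcal W(g_0,\eta,\tau)$.
\end{proof}

This completes the proof of Theorem \ref{main}(1).

\section{Convergence of the reduced distance}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The right-hand side of (\ref{relent}) tends to zero by part (1). By Pinsker's inequality, $m_\tau-\nu_\tau\to0$ in total variation.

Put $D=f-\ell-\mu_\infty$ and fix $\theta\in(0,\frac14)$. For large $\tau$ we have $\N(\theta\tau)\le\mu_\infty+\theta$, so Theorem \ref{lower} gives $D\le C(n)\theta(1+\ell)$ on $M$. By Lemma \ref{mean}, it follows that $\int D_+\,d\nu_\tau\le C(n)\theta$. The same lemma gives $\int D\,d\nu_\tau\ge\N(\tau)-\mu_\infty\ge0$. Hence
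\[
\int|D|\,d\nu_\tau\le2\int D_+\,d\nu_\tau\le C(n)\theta
\]
for large $\tau$. Since $\theta$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Write $u_i=(4\pi s)^{-\frac n2}e^{-f_i}$. Suppose that the $\ell_i$ are locally uniformly bounded. Integrating over a small ball in a time slice $\RR_s$ shows that $\V(\tau_is)\ge c>0$. So $\mu_\infty>-\infty$ by part (1). Lemma \ref{fl} bounds $f_i$ from above. The $u_i$ solve locally uniformly parabolic equations and have integral at most one on each slice. The parabolic mean value inequality therefore bounds $f_i$ locally from below.

Conversely, suppose that $\mu_\infty>-\infty$ and that the $f_i$ are locally uniformly bounded. By part (2),
\begin{equation}\label{L1}
\ell_i-f_i+\mu_\infty\to0\quad\text{ in }\quad L^1_{\rm loc}(\RR_s)\quad\text{ for every }\quad s .
\end{equation}
Thus every small ball in every slice contains points, one for each large $i$, at which $\ell_i$ is bounded. Given a point of $\RR$, choose such a ball nearby, at a slightly smaller value of $s$. Concatenation with short curves bounds $\ell_i$ uniformly in a neighborhood of the given point. This proves the equivalence.

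Now assume that these conditions hold. By interior parabolic estimates, $f_i\to f_\infty$ locally smoothly along a subsequence, and
\[
\partial_sf_\infty=\Delta f_\infty-|\nabla f_\infty|^2+R-\frac{n}{2s}.
\]
By Lemma \ref{HJ}, the $\ell_i$ are locally uniformly Lipschitz. So (\ref{L1}) implies that $\ell_i\to\ell_\infty=f_\infty-\mu_\infty$ locally uniformly. Viscosity solutions are stable under such limits, and $\ell_\infty$ is smooth. Hence (\ref{HJeq}) gives
\[
2\partial_s\ell_\infty+|\nabla\ell_\infty|^2-R+\frac{\ell_\infty}{s}=0 .
\]
We finish as Perelman did in \cite[Proposition 11.2]{Per02}. The last two equations imply
\[
w:=s\big(2\Delta f_\infty-|\nabla f_\infty|^2+R\big)+f_\infty-n\equiv\mu_\infty .
\]
Let $u_\infty=(4\pi s)^{-\frac n2}e^{-f_\infty}$. The pointwise identity \cite[Proposition 9.1]{Per02} reads
\[
0=\Box^*(wu_\infty)=-2s\,\Big|\Ric+\nabla^2f_\infty-\frac{1}{2s}g^\infty\Big|^2u_\infty .
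\]
This is the first equation in (\ref{soliton}). Substituting its trace into $w\equiv\mu_\infty$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Since $\inf\N=\mu_\infty>-\infty$, Theorem \ref{bamler} applies. The $f_i$ converge locally smoothly on $\RR$, so the conditions in part (3) hold. Finally,
\[
\int_{\RR_s}(4\pi s)^{-\frac n2}e^{-\ell_\infty}dg^\infty_s=e^{\mu_\infty}\int_{\RR_s}(4\pi s)^{-\frac n2}e^{-f_\infty}dg^\infty_s=e^{\mu_\infty}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Let $M_\infty$ be the limit manifold. Then $M_\infty\times(1,2)$ is a smooth blow-down limit. Concatenation with curves starting at $(p_i,1)$ shows that the $\ell_i$ are locally uniformly bounded on it. By Theorem \ref{main}(3), the limit satisfies (\ref{soliton}).

Fix $s\in(1,2)$. Since $\ell_i(p_i,s)$ is bounded, Theorem \ref{centers} bounds $\int\dist_{g^i_s}(p_i,\cdot)\,d\nu_{\tau_is}$ independently of $i$. The limit is complete, so no mass escapes, and $(4\pi s)^{-\frac n2}e^{-f_\infty}dg_s^\infty$ is a probability measure. Thus $f_\infty$ is a normalized shrinker potential. The entropy of the shrinker is by definition the constant $f_\infty-s(|\nabla f_\infty|^2+R)$, which equals $\mu_\infty$ by (\ref{soliton}).
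\end{proof}

\end{document}
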